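# Sharp conditions for multiplicativity of maximal $\ell_p$-norms of Werner–Holevo channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giovannetti, Lloyd and Ruskai conjectured that, for integer $p$, the maximal $\ell_p$-norm of the $d$-dimensional Werner–Holevo channel is multiplicative on all tensor powers when $d\ge 2^{p-1}$. We prove this conjecture and find the exact condition on $d$ and $p$. It holds in every dimension when $p\le4$, and whenever $d\ge(2^{p-1}-1)/(p-1)$. The proof combines a recent reduction to two channel uses with a solution of the two-use problem for every real $p$: either a product input or a maximally entangled input is optimal. Although the reduction requires integer $p$, an averaging argument shows that the threshold $d\sim2^{p-1}/p$ governs all tensor powers at non-integer $p$ as well. Finally, we show that the singular value condition which suggested the conjecture cannot prove it.

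## I. Introduction

A quantum channel is a completely positive, trace-preserving map $\mathcal E$ on matrices. The purity of its outputs can be measured by the maximal $\ell_p$-norm $\nu_p(\mathcal E)=\max_\gamma\|\mathcal E(\gamma)\|_p$, where $p\ge1$, $\|\cdot\|_p$ is the Schatten norm, and $\gamma$ runs over density matrices. By convexity, pure inputs suffice. We call $\mathcal E$ *multiplicative at $p$* if

$$\nu_p(\mathcal E^{\otimes m})=\nu_p(\mathcal E)^m\qquad\text{for all } m. \tag{1}$$

Amosov, Holevo and Werner [1] conjectured that this always holds. Counterexamples are now known for every $p>1$ [2]. The first was found by Werner and Holevo [3] among the channels

$$\mathcal W_d(\gamma)=\frac{(\operatorname{Tr}\gamma)I-\gamma^T}{d-1},\qquad \nu_p(\mathcal W_d)^p=(d-1)^{1-p}.$$

They showed that a maximally entangled input violates (1) for $d=3$, $m=2$ and $p>4.79$. Since $\mathcal W_2$ is a unitary conjugation, we assume $d\ge3$ throughout.

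For $1\le p\le2$, Alicki and Fannes [4] proved that $\mathcal W_d$ is multiplicative; see also [5, 6]. Giovannetti, Lloyd and Ruskai (GLR) [7] gave a sufficient condition for (1) at integer $p$, in terms of the largest singular value of a linearizing operator. With it they treated $p=3$, $d\ge4$ and $p=4$, $d\ge8$, and they conjectured that $d\ge2^{p-1}$ always suffices.

Recently Guo, Yao and Zhou [8] proved that $\mathcal E\otimes\overline{\mathcal E}$ is multiplicative at every integer $p$, for any channel $\mathcal E$. This reduces the GLR conjecture to two uses of $\mathcal W_d$. Their results on antisymmetric projectors cover the analogous problem at $p=\infty$. For finite $p>2$, the two-use optimization has, to our knowledge, remained unsolved apart from the cases that follow from [7].

We solve that optimization for all $d$ and all real $p$. It follows that, for integer $p$, the channel $\mathcal W_d$ is multiplicative **if and only if**

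$$G_d(p)\equiv(d^2-1)\Big(1-\frac2d\Big)^p+\Big(2-\frac2d\Big)^p\le(d-1)^2. \tag{2}$$

This proves the conjecture and lowers its threshold by a factor of about $p$. When (2) fails, we obtain the exact norm of every even tensor power. For non-integer $p$, rounding up would lose a factor of up to two in the dimension. We remove this loss asymptotically by bounding a fractional moment of the output by an average of integer moments of deformed maps.

Section II fixes notation and states the reduction to two uses. Section III solves the two-use problem. Section IV gives the conditions for multiplicativity and compares them with the singular value condition of [7]. The appendices contain a proof of the reduction, two technical estimates, and an eigenvalue calculation.

## II. Linearization and reduction to two uses

### A. Notation

For $\beta\in\mathbb C$ let $\mathcal R_\beta(\gamma)=(\operatorname{Tr}\gamma)I-\beta\gamma$. For a unit vector $\Psi\in(\mathbb C^d)^{\otimes m}$ put

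$$X_\beta(\Psi)=\mathcal R_\beta^{\otimes m}(|\Psi\rangle\langle\Psi|),\qquad X=X_1 .$$

Then $X^T=(d-1)^m\mathcal W_d^{\otimes m}(|\Psi\rangle\langle\Psi|)$, so $X\ge0$ and $\operatorname{Tr}X=(d-1)^m$. Multiplicativity at $p$ is the statement

$$\operatorname{Tr}X(\Psi)^p\le(d-1)^m\qquad\text{for all } m,\Psi. \tag{3}$$

If $1\le p'\le p$, then $x^{p'}$ is bounded on $[0,\infty)$ by a fixed convex combination of $x$ and $x^p$. Hence the inequality in (3) at $p$ implies it at $p'$, an observation also used in [4].

For two uses we write

$$N=(d-1)^2,\qquad Y_\beta(u,v)=(\mathcal R_\beta\otimes\mathcal R_{\bar\beta})(|u\rangle\langle v|),$$

where $u,v\in\mathbb C^d\otimes\mathbb C^d$ are unit vectors. The eigenvalues $x_n(u)$ of $X(u)=Y_1(u,u)$, and all singular values $\sigma_n$, are listed in decreasing order.

Let $Z_u$ be the matrix whose columns are the images of $u$ under the Kraus operators of $N\,\mathcal W_d^{\otimes2}$. Then

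$$Y_1(u,v)^T=Z_uZ_v^\dagger,\qquad \sigma_n(Z_u)=x_n(u)^{1/2}. \tag{4}$$

We use three standard facts [9]:

- Horn's inequality gives $|\operatorname{Tr}\prod_iM_i|\le\sum_n\prod_i\sigma_n(M_i)$.
- Mirsky's inequality bounds the $\ell_r$-norm of the sequence $\sigma_n(M)-\sigma_n(M')$ by $\|M-M'\|_r$, for $1\le r\le\infty$.
- $\sigma_3(MM')\le\sigma_2(M)\sigma_2(M')$.

### B. Tensor product maps

Fix $\beta_1,\dots,\beta_k$. As in [7], there is an operator $\Omega$ on $(\mathbb C^d)^{\otimes k}$ such that

$$\operatorname{Tr}\prod_i\mathcal R_{\beta_i}(\gamma_i)=\operatorname{Tr}[(\gamma_1\otimes\cdots\otimes\gamma_k)\,\Omega].$$

The corresponding operator for $m$ uses is $\Omega^{\otimes m}$, with its factors regrouped. Conjugating all the $\beta_i$ replaces $\Omega$ by its entrywise conjugate $\overline\Omega$.

**Lemma 1** (Guo, Yao and Zhou). *Let $\mathcal H$ be finite-dimensional and $\Omega$ any operator on $\mathcal H^{\otimes k}$. Let $b$ be the maximum of $|\langle v_1\cdots v_k|\Omega\otimes\overline\Omega|u_1\cdots u_k\rangle|$ over unit vectors $u_i,v_i\in\mathcal H\otimes\mathcal H$. Then every unit vector $\Psi\in\mathcal H^{\otimes m}$ satisfies*

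$$|\langle\Psi^{\otimes k}|\Omega^{\otimes m}|\Psi^{\otimes k}\rangle|\le b^{m/2}.$$

This is a form of the pairing theorem of [8], which credits Nilsson with an independent proof. Appendix A gives a proof along the lines of [8]. In our setting the lemma reads

$$\Big|\operatorname{Tr}\prod_{i=1}^kX_{\beta_i}(\Psi)\Big|\le\Big(\max_{u_i,v_i}\Big|\operatorname{Tr}\prod_{i=1}^kY_{\beta_i}(u_i,v_i)\Big|\Big)^{m/2}. \tag{5}$$

## III. Two uses of the channel

### A. Upper bound

By unitary covariance we may take $u=\sum_i\sqrt{\lambda_i}\,|ii\rangle$ with $\lambda_1\ge\dots\ge\lambda_d\ge0$. With $\rho=\operatorname{diag}(\lambda_i)$,

$$X=I-\rho\otimes I-I\otimes\rho+|u\rangle\langle u|. \tag{6}$$

Our bound will depend on $u$ only through

$$z=\frac{d-2}{d-1}\,(1-\operatorname{Tr}\rho^2),\qquad 0\le z\le a\equiv1-\frac2d .$$

Product inputs have $z=0$, and maximally entangled inputs have $z=a$.

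**Lemma 2.** *One has $x_1(u)\le1+z$, and $0\le x_n(u)\le1$ for $n\ge2$.*

The second claim holds because $X\ge0$ is a rank-one perturbation of an operator bounded above by $I$.

To prove the first, suppose that $X\phi=(1+y)\phi$ with $y>0$ and $\phi\ne0$. Then $(y+\rho\otimes I+I\otimes\rho)\phi=\langle u|\phi\rangle u$, so $\langle u|\phi\rangle\neq0$. Solving for $\phi$ and taking the inner product with $u$ gives

$$\sum_iw_i=1,\qquad w_i=\frac{\lambda_i}{y+2\lambda_i}<\frac12 .$$

Since $\lambda_i(1-2w_i)=yw_i$, we have

$$\lambda_i\lambda_j(1-w_i-w_j)=\tfrac y2(w_i\lambda_j+w_j\lambda_i).$$

Therefore

$$1-\operatorname{Tr}\rho^2=\sum_{i\ne j}\lambda_i\lambda_j=y\sum_j\lambda_j\sum_{i:\,i\ne j}\frac{w_i}{1-w_j-w_i}.$$

For fixed $j$, the $d-1$ numbers $w_i$ sum to $1-w_j$, and $w\mapsto w/(1-w_j-w)$ is convex. The inner sum is thus at least $(d-1)/(d-2)$, which gives $y\le z$. **QED**

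We combine this lemma with the first two moments of $X$. From (6),

$$\operatorname{Tr}(I-X)=2d-1,\qquad \operatorname{Tr}(I-X)^2=3+2(d-2)\operatorname{Tr}\rho^2=2d-1-2(d-1)z .$$

Consequently every polynomial $Q$ of degree at most two satisfies

$$\operatorname{Tr}Q(X)=Q(1+z)+\mu\,Q(z)+(d^2-1-\mu)\,Q(1),\qquad \mu=\frac{2d-1+z}{1-z}, \tag{7}$$

as one checks on $1$, $1-x$ and $(1-x)^2$.

Let $p\ge3$. Following the classical method for moment problems, choose $Q$ to agree with $x^p$ at $x=1$, and in value and slope at $x=z$. Then

$$x^p-Q(x)=\varphi(x)\,(x-z)^2(x-1),$$

where $\varphi(x)$ is the divided difference of the $p$-th power at $z,z,1,x$. The third derivative of $x^p$ is nonnegative and nondecreasing, and hence so is $\varphi$. Thus $x^p-Q(x)$ is nonpositive on $[0,1]$, and nonnegative and nondecreasing on $[1,\infty)$. Lemma 2 now gives

$$\operatorname{Tr}X^p\le\operatorname{Tr}Q(X)+(1+z)^p-Q(1+z).$$

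By (7), the right side is $(1+z)^p+\mu z^p+d^2-1-\mu$. Rearranging, we obtain the basic bound

$$\operatorname{Tr}X(u)^p\le N+A(z)-2d\,B(z), \tag{8}$$

where

$$A(z)=(1+z)^p-1-z^p,\qquad B(z)=\frac{z-z^p}{1-z}.$$

Equality holds at both ends of the range of $z$. At $z=0$, $X$ is a projection of rank $N$. At $z=a$, it has the eigenvalue $1+a$ once and the eigenvalue $a$ with multiplicity $\mu=d^2-1$, so both sides equal $G_d(p)$.

### B. The exact norm

It remains to show that the right side of (8) is largest at an endpoint. This uses the following fact, proved in Appendix B.

**Lemma 3.** *Let $r=A/B$. If $p=3$, then $r\equiv3$. If $p>3$, then $r$ increases strictly on $(0,1)$, from $p$ to $(2^p-2)/(p-1)$.*

**Theorem 4.** *For every $d\ge3$ and every real $p>1$,*

$$\nu_p(\mathcal W_d\otimes\mathcal W_d)^p=(d-1)^{-2p}\max\{(d-1)^2,\;G_d(p)\}.$$

*Every optimal pure input is either a product state or maximally entangled.*

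For $d=3$ this behavior was observed numerically in [3].

To prove the theorem, first let $p\ge3$ and $0<z<a$. By (8),

$$\operatorname{Tr}X^p-N\le B(z)\,[r(z)-2d].$$

If $r(z)<2d$, this is negative. Otherwise $p>3$ and $r(a)>r(z)\ge2d$. The function $B(z)=z\,(1-z^{p-1})/(1-z)$ is positive and increasing, so the right side is then strictly smaller than $B(a)[r(a)-2d]=G_d(p)-N$.

At $p=3$, (8) gives $\operatorname{Tr}X^3<N$ for every entangled input. The remark after (3) extends this to $1<p<3$. **QED**

The function $G_d(p)$ is strictly convex in $p$ and tends to infinity, with $G_d(1)=N$ and $G_d(3)<N$. So there is a unique $p_*(d)>3$ with $G_d(p_*)=N$, and (2) is equivalent to $p\le p_*(d)$.

To estimate $p_*$, note that $(4/3)^{p_*}\le N$, so $p_*=O(\log d)$. At $p=p_*$ we therefore have $A(a)=(1+o(1))2^p-O(1)$ and $B(a)\sim p-1$ as $d\to\infty$. The equation $A(a)=2dB(a)$ then gives

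$$d\sim\frac{2^{p_*-1}}{p_*},\qquad p_*(d)=\log_2d+\log_2\log_2d+1+o(1). \tag{9}$$

## IV. Conditions for multiplicativity

### A. Integer $p$

**Theorem 5.** *For all integers $p\ge2$, $d\ge3$ and $m\ge1$,*

$$\nu_p(\mathcal W_d^{\otimes m})^p\le(d-1)^{-pm}\max\{(d-1)^2,\;G_d(p)\}^{m/2},$$

*with equality for even $m$. If (2) holds, $\mathcal W_d$ is multiplicative at $p$. Otherwise the equality in (1) fails for every $m\ge2$.*

**Corollary 6.** *The channel $\mathcal W_d$ is multiplicative at $p$ in each of the following cases:*

*(a) $p\ge2$ is an integer and $d\ge(2^{p-1}-1)/(p-1)$;*

*(b) $1\le p\le4$, in every dimension;*

*(c) $p\ge1$ is real and $d\ge2^{p-1}$. In particular, the GLR conjecture holds.*

To prove Theorem 5, use (5) with $k=p$ and all $\beta_i=1$. By (4) and Hölder's inequality, the maximum in (5) is at most

$$\max_u\|Z_u\|_{2p}^{2p}=\max_u\operatorname{Tr}X(u)^p,$$

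which Theorem 4 evaluates. Products of optimal two-use inputs attain the resulting bound for even $m$. If (2) fails, one maximally entangled pair together with $m-2$ unentangled inputs violates (1). **QED**

For part (a) of the corollary with $p\ge3$, Lemma 3 gives $r(a)\le(2^p-2)/(p-1)\le2d$, which is (2). At $p=4$ this covers all $d\ge3$. The remark after (3) then gives (b), including the case $p=2$ of (a). For (c) with $p>4$, apply (a) at $k=\lceil p\rceil$, using $(2^{k-1}-1)/(k-1)\le2^{k-2}\le d$. **QED**

For integer $p$, condition (2) is a threshold condition on $d$. Indeed, $G_d(p)-N$ has the sign of the polynomial $(1-z)A(z)-4B(z)$ at $z=a$. Its coefficients of $z$ and $z^p$ are $p-4$ and $-p$. For $2\le k<p$, the coefficient of $z^k$ is

$$\binom{p+1}{k}\frac{p+1-2k}{p+1}-4 .$$

Let $p\ge5$. The first term equals $p(p-3)/2\ge5$ for $k=2$, is at least $p(p-1)/6\ge5$ for $3\le k\le p/2$, and is nonpositive for $k>p/2$. By Descartes' rule of signs, the polynomial has exactly one positive root.

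Thus (2) holds precisely when $d\ge d_*(p)$, for some integer $d_*(p)\ge3$. Substitution in (2) gives the first values:

| $p$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| exact threshold $d_*(p)$ | 3 | 3 | 4 | 6 | 11 | 18 |
| bound $2^{p-1}$ of [7] | 4 | 8 | 16 | 32 | 64 | 128 |

### B. Non-integer $p$

The orders at which $\mathcal W_d$ is multiplicative form an interval $[1,p_\infty(d)]$. Theorems 4 and 5 give

$$\lfloor p_*(d)\rfloor\le p_\infty(d)\le p_*(d).$$

We now show that the upper bound is asymptotically exact.

**Theorem 7.** *For every $\varepsilon\in(0,1/3)$ there is a $p_0$ such that $\mathcal W_d$ is multiplicative at every real $p\ge p_0$ satisfying*

$$2^{p-1}/p\le(1-3\varepsilon)\,d .$$

*Consequently $p_*(d)-p_\infty(d)\to0$ as $d\to\infty$.*

The idea is to write $p$ as an average of its two neighboring integers. At the larger integer we take $|\beta|$ slightly below one, which reduces the large output eigenvalue. We pay for this at the smaller integer, where there is room to take $|\beta|$ above one. The required two-use estimate is proved in Appendix C.

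**Lemma 8.** *Fix $\varepsilon\in(0,1)$ and $K>0$. For all sufficiently large real $q$, the conditions*

$$|\beta-1|\le K/q,\qquad (1+|\beta|^2)^q\le2(1-\varepsilon)qd$$

*imply $\sum_{n\le N}\sigma_n(Y_\beta(u,v))^q\le N$ for all unit vectors $u,v$.*

We prove Theorem 7 in three steps. Implied constants depend only on $\varepsilon$.

*Choice of parameters.* Let $\theta=p-\lfloor p\rfloor$, and let $\mathbb E$ denote the mean over the unit circle. Define $g(\zeta)=1-\theta$ on the arc $0\le\arg\zeta<2\pi\theta$, and $g(\zeta)=-\theta$ elsewhere. Then $\mathbb Eg=0$ and $p+g$ is integer-valued.

There is a polynomial $H$ with $H(0)=0$ such that

$$\operatorname{Re}H\ge g-\varepsilon,\qquad |H|=O(1)\qquad\text{on the circle}.$$

To construct it, round $\theta$ up to a point $\theta'$ of a fixed finite grid in $[0,1]$ of mesh at most $\varepsilon/2$. Choose a real trigonometric polynomial $T$ that dominates the indicator of the corresponding arc and has mean at most $\theta'+\varepsilon/2$. Write $T-\mathbb ET=\operatorname{Re}H$. Only finitely many polynomials are used, so the bound on $H$ is uniform in $p$.

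Put $l=\lfloor p/4\rfloor$, and define functions $j,q,\beta$ of $\zeta$ by

$$j=p+g-2l,\qquad \frac jp+\frac{2l}q=1,\qquad \beta=4^{-H/p}.$$

For large $p$, the integer $j$ lies between $p/3$ and $p-1$. Also $q=p+2g+O(1/p)$ and $|\beta-1|=O(1/q)$. Since $1+|\beta|^2=2|\beta|(1+O(p^{-2}))$,

$$(1+|\beta|^2)^q=2^p\,4^{\,g-\operatorname{Re}H}\,(1+O(1/p))\le2(1-\varepsilon)qd$$

for large $p$. Here we used $4^\varepsilon(1-3\varepsilon)\le(1+2\varepsilon)(1-3\varepsilon)<1-\varepsilon$. Thus Lemma 8 applies at every point of the circle.

*Reduction to integer moments.* Fix $m$ and $\Psi$, and let $\phi$ be a unit eigenvector of $X$ with eigenvalue $x>0$. The function $\zeta\mapsto\langle\phi|X_{\beta(\zeta)}|\phi\rangle$ is entire and equals $x$ at zero. As in Stein's interpolation method [10], subharmonicity gives

$$\log x\le\mathbb E\log|\langle\phi|X_\beta|\phi\rangle|.$$

Using $\mathbb Ej+2l=p$, and then Jensen's inequality, we find

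$$x^p\le\exp\mathbb E\log\big(x^j\,|\langle\phi|X_\beta|\phi\rangle|^{2l}\big)\le\mathbb E\;x^j\,\langle\phi|(X_\beta^\dagger X_\beta)^l|\phi\rangle .$$

Since $X_\beta^\dagger=X_{\bar\beta}$, summing over an eigenbasis yields

$$\operatorname{Tr}X^p\le\mathbb E\operatorname{Tr}\big[X^j(X_{\bar\beta}X_\beta)^l\big]. \tag{10}$$

Each integrand has the form (5). It therefore suffices to show that the corresponding two-use maximum is at most $N$.

*The two-use maximum.* By (4) and Horn's inequality, each trace in that maximum is bounded by a sum

$$\sum_n\ \prod_{s=1}^{2j}x_n(u_s)^{1/2}\ \prod_{t=1}^{2l}\sigma_n(Y^{(t)}), \tag{11}$$

where each $Y^{(t)}$ is of the form $Y_\beta(u,v)$ or $Y_{\bar\beta}(u,v)$.

For $n\le N$, the weighted arithmetic–geometric mean inequality bounds the summand by

$$\frac1{2p}\sum_sx_n(u_s)^p+\frac1q\sum_t\sigma_n(Y^{(t)})^q .$$

For $n>N$, Lemma 8 implies $\sigma_n(Y^{(t)})\le1$, so the summand is at most $\frac1{2j}\sum_sx_n(u_s)^j$. By Lemma 8 again, (11) is at most $(j/p+2l/q)N=N$, provided that every $u$ satisfies

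$$\operatorname{Tr}X(u)^p+\frac pj\sum_{n>N}x_n(u)^j\le N. \tag{12}$$

To verify (12), note that Lemma 3 gives $r(z)\le2(1-\varepsilon)d$ for large $p$. Also $B(z)\ge z+\dots+z^j\ge jz^j$. So (8) gives

$$\operatorname{Tr}X(u)^p\le N-2\varepsilon d\,j\,z^j .$$

The compression of (6) to the span of the $2d-1$ vectors $|1i\rangle,|i1\rangle$ is diagonal, with entries at most $1-\lambda_1$. By the min–max principle, for $n>N$,

$$x_n(u)\le1-\lambda_1\le1-\operatorname{Tr}\rho^2=\frac{d-1}{d-2}\,z .$$

As $d$ is exponentially large in $p$, this gives $x_n(u)^j\le2z^j$. The second term in (12) is therefore at most $12dz^j$, and (12) holds once $j\ge6/\varepsilon$.

Equations (5) and (10) now prove (3). For the last assertion, fix $\tau>0$. By (9), the order $p=p_*(d)-\tau$ satisfies $2^{p-1}/p\sim2^{-\tau}d$, so the first assertion applies to it for large $d$. **QED**

### C. The singular value condition

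Let $\Omega(\mathcal W_d,p)$ be the linearizing operator of [7]. The sufficient condition proposed there is $\|\Omega(\mathcal W_d,p)\|_\infty=(d-1)^{1-p}$. The value $2^{p-1}$ came from testing this condition on the two one-dimensional representations of the symmetric group. Other representations can violate it, however large $d$ is.

**Theorem 9.** *If $d\ge6$, and $p=10$ or $p$ is an integer with $p\ge20$, then $\|\Omega(\mathcal W_d,p)\|_\infty>(d-1)^{1-p}$.*

Appendix D shows that $(d-1)^p\,\Omega(\mathcal W_d,p)$ has the eigenvalue

$$d-\prod_{\omega\in\mathcal Z}(2-\omega) \tag{13}$$

for every set $\mathcal Z$ of fewer than $\min(p,d)$ distinct $p$-th roots of unity. It suffices to find a product with real part less than one.

For $p=10$, take the four roots in the open upper half-plane. The product is

$$\big(3-4i\sin\tfrac\pi5\big)\big(3-4i\sin\tfrac{2\pi}5\big),$$

whose real part is $9-4\sqrt5<1$.

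For $p\ge20$, take five roots with arguments in $[\pi/6,2\pi/3]$. On that arc, $-\arg(2-\omega)$ lies between $19^\circ$ and $30^\circ$, so the product has negative real part. **QED**

## V. Conclusion

For integer $p$, multiplicativity of the Werner–Holevo channel is decided by a single input, the maximally entangled pair. If that input does not beat a product state, then no input on any number of uses does. If it does, copies of it are optimal on every even number of uses. The same threshold is asymptotically correct at non-integer orders.

For fixed $d$, we have not settled the range $\lfloor p_*(d)\rfloor<p\le p_*(d)$ on three or more uses, except where Theorem 7 applies. For $d=3$ this is the range $4<p\le p_*(3)\approx4.78$. We expect that $p_\infty(d)=p_*(d)$ in every dimension.

## Appendix A: Conjugate pairing

The strategy of this proof of Lemma 1 is that of [8].

Write $f_\Theta(x)=\langle x^{\otimes k}|\Theta|x^{\otimes k}\rangle$. For $\Theta$ acting on $\mathcal K^{\otimes k}$, identify vectors in $\mathcal K\otimes\mathcal K$ with matrices $M$. If $M^{\otimes k}=\sum_\alpha s_\alpha|a_\alpha\rangle\langle b_\alpha|$ is a singular value decomposition, then

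$$f_{\Theta\otimes\overline\Theta}(M)=\sum_{\alpha,\alpha'}s_\alpha s_{\alpha'}\langle a_\alpha|\Theta|a_{\alpha'}\rangle\,\overline{\langle b_\alpha|\Theta|b_{\alpha'}\rangle}.$$

Cauchy–Schwarz gives $|f(M)|^2\le f(|M^\dagger|)\,f(|M|)$. Hence, if $M$ maximizes $|f|$ on the unit sphere, so do $|M|$ and $|M^\dagger|$.

Now let $\Xi=(\Omega\otimes\overline\Omega)^{\otimes n}$. Then $f_\Xi$ is defined on $\mathcal M^{\otimes n}$, where $\mathcal M$ is the Hilbert space of matrices on $\mathcal H$. Choose positive definite matrices $P_s$ spanning $\mathcal M$, and set $\omega=\sum_sP_s^{\otimes n}$. Among the unit maximizers of $|f_\Xi|$, choose $x$ with $\operatorname{Re}\langle\omega|x\rangle$ largest.

We identify $\mathcal M^{\otimes n}$ isometrically with a space of matrices in two ways. The first sends $T_1\otimes\dots\otimes T_n$ to the Kronecker product. The second sends it to

$$|T_1\rangle\langle T_2^\dagger|\otimes T_3\otimes\dots\otimes T_n .$$

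In both cases $\Xi$ becomes $\Theta\otimes\overline\Theta$, with $\Theta=\Omega^{\otimes n}$ and $\Theta=\Omega\otimes\overline\Omega\otimes\Omega^{\otimes(n-2)}$ respectively. In both cases $\omega$ becomes a positive definite matrix $R$.

Let $M=\sum_is_i|a_i\rangle\langle b_i|$ be a singular value decomposition of the matrix representing $x$. Our choice of $x$ implies

$$0\ge\operatorname{Tr}R\,(|M|+|M^\dagger|-M-M^\dagger)=\sum_is_i\langle a_i-b_i|R|a_i-b_i\rangle .$$

So $M$ is Hermitian in both identifications. The composition of the two adjoint operations exchanges $T_1$ and $T_2$, and therefore this exchange fixes $x$. The same argument applies to every pair of factors, so $x$ lies in the symmetric subspace of $\mathcal M^{\otimes n}$.

That subspace has dimension $D_n\le(n+1)^{\dim\mathcal M}$, and

$$x=D_n\int\langle u^{\otimes n}|x\rangle\,u^{\otimes n}\,du,$$

where $du$ is the uniform probability measure on the unit sphere of $\mathcal M$. Inserting this in the $2k$ arguments of $f_\Xi$ gives $\max|f_\Xi|\le D_n^{2k}b^n$.

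Finally, take $n=mt$ and evaluate $f_\Xi$ on $(\Psi\otimes\overline\Psi)^{\otimes t}$. This gives $|f_{\Omega^{\otimes m}}(\Psi)|^{2t}\le D_{mt}^{2k}\,b^{mt}$. Take $2t$-th roots and let $t\to\infty$. **QED**

## Appendix B: Monotonicity of $A/B$

For $p=3$ one has $A=3(z+z^2)=3B$. Let $p>3$. The function $r$ extends continuously to $(0,\infty)$ and satisfies $r(1/z)=r(z)$.

Suppose that $r(z_1)=r(z_2)=c$ with $0<z_1<z_2<1$. Then

$$F(z)=(1-z)(A-cB)=(1-z)(1+z)^p-1+z^{p+1}-(c-1)(z-z^p)$$

vanishes at the six points $0,z_1,z_2,1,1/z_2,1/z_1$. By Rolle's theorem $F''$ has at least four positive zeros. So does

$$\frac{t^{p-1}}pF''(1/t)=(p-3)(1+t)^{p-1}-2(p-1)(1+t)^{p-2}+p+1+(c-1)(p-1)t .$$

The second derivative of this function must then have at least two positive zeros. But that derivative is

$$(p-1)(p-2)(p-3)(1+t)^{p-4}(t-1),$$

which has only one. Hence $r$ is injective on $(0,1)$, and so strictly monotone.

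Its limits at $0$ and $1$ are $p$ and $(2^p-2)/(p-1)$. The function $2^p-2-p(p-1)$ vanishes at $p=1,2,3$ and has positive third derivative, so it is positive for $p>3$. Thus $r$ is increasing. **QED**

## Appendix C: Singular values of the deformed outputs

We prove Lemma 8. Throughout, $q$ is large, and $C$ denotes constants that depend only on $\varepsilon$ and $K$ and may change from line to line. The hypotheses imply $2^q\le Cqd$, so $d$ exceeds any fixed power of $q$.

Write $Y=Y_\beta(u,v)$ and $S(M)=\sum_{n\le N}\sigma_n(M)^q$. For a matrix $D$ with partial traces $D_1,D_2$,

$$(\mathcal R_\beta\otimes\mathcal R_{\bar\beta})(D)=(\operatorname{Tr}D)I+L(D),\qquad L(D)=-\beta D_1\otimes I-\bar\beta I\otimes D_2+|\beta|^2D .$$

Thus $\|L(D)\|_\infty\le C\|D\|_1$ and $\|L(D)\|_1\le Cd\|D\|_1$.

By (4) and Lemma 2, the matrix $Y_1(u,v)$ has $\sigma_1\le2$ and $\sigma_3\le1$. Since $\|Y-Y_1(u,v)\|_\infty\le C/q$,

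$$\sigma_1(Y)^q\le Cqd,\qquad \sigma_3(Y)^q\le C. \tag{C1}$$

### 1. Reduction to nearly equal vectors

Choose the phase of $v$ so that $t=\langle v|u\rangle\ge0$. Mirsky's inequality gives $\sum_n|\sigma_n(Y)-t|\le Cd$. With (C1) and the mean value theorem, this yields

$$S(Y)\le Nt^q+Cqd .$$

Since $1-t^q\ge\frac12\min\{1,q(1-t)\}$, we have $S(Y)\le N$ unless $1-t\le C/d$. We may therefore assume that

$$v=t(u+\delta\chi),\qquad \chi\perp u,\quad\|\chi\|=1,\qquad t^{-2}=1+\delta^2,\qquad 0\le\delta\le C/\sqrt d .$$

Write $u$ in Schmidt form as in Section III, and put $\eta=\sqrt{1-\lambda_1}$.

### 2. Inputs with $\eta^2\ge q^{-3}$

Let $Y'=Y_\beta(u,u)$, so that $Y=tY'+t\delta L(|u\rangle\langle\chi|)$. Apply (C1) to both $Y$ and $Y'$. Use Mirsky's inequality in operator norm for $n\le2$, and in trace norm for $n\ge3$. This gives

$$S(Y)\le S(Y')+Cq^2d\delta\le S(Y')+Cq^2\sqrt d. \tag{C2}$$

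Put $c=1-2K/q$ and $w=1-z$. Note that $c$ is at most each of $\operatorname{Re}\beta$, $|\beta|^2$ and $1-|\beta-1|$.

On the span of the vectors $|ii\rangle$, the matrix $Y'$ is the Hermitian block $I-2(\operatorname{Re}\beta)\rho+|\beta|^2|u\rangle\langle u|$. Its eigenvalues are at least $-C/q$, and all but the largest are at most one. Lemma 2 gives $|u\rangle\langle u|-2\rho\le zI$ on this block. So the largest eigenvalue is at most $1+|\beta|^2-cw$, and

$$E\equiv(1+|\beta|^2-cw)^q\le2(1-\varepsilon)\,qd\,e^{-(q-C)w/2}.$$

On the vectors $|ij\rangle$ with $i\neq j$, the matrix $Y'$ is diagonal. Its entries satisfy $|1-\beta\lambda_i-\bar\beta\lambda_j|\le1-c\,s_{ij}$, where $s_{ij}=\lambda_i+\lambda_j$. Moreover,

$$\sum_{i\ne j}s_{ij}=2(d-1),\qquad \sum_{i\ne j}s_{ij}^2=2(d-1)w .$$

The function

$$h(s)=\frac{1-(1-cs)^q}{s}=cq\int_0^1(1-csy)^{q-1}\,dy$$

is convex and decreasing on $[0,1]$. Jensen's inequality gives $\sum_{i\ne j}s_{ij}h(s_{ij})\ge2(d-1)h(w)$. Adding the two blocks, we obtain

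$$S(Y')\le N-2(d-1)\,[h(w)-1]+E .$$

Suppose first that $w\le q^{-1/2}$. Then $h(w)\ge(1-e^{-cqw})/w\ge cq\,e^{-qw/2}$, and so $E\le2(d-1)(1-\varepsilon/2)h(w)$. Also $h(w)\ge h(q^{-1/2})\to\infty$. Hence $S(Y')\le N-d$.

Suppose instead that $w>q^{-1/2}$. Then $E\le2qd\,e^{-\sqrt q/3}$ and $h(w)\ge(1+z)(1-e^{-c\sqrt q})$. Since $z\ge\eta^2/2\ge q^{-3}/2$, we obtain $S(Y')\le N-dq^{-3}/2$.

In both cases (C2) gives $S(Y)\le N$.

### 3. Inputs with $\eta^2<q^{-3}$

Let $e=|11\rangle$, $\Pi=I-|1\rangle\langle1|$ and $P=\Pi\otimes\Pi$, a projection of rank $N$. Write $Y/t=Y^0+\Delta$, where

$$Y^0=Y_\beta(e,e),\qquad \Delta=L(D),\qquad D=|u\rangle\langle u|-|e\rangle\langle e|+\delta|u\rangle\langle\chi| .$$

The matrix $Y^0$ is the sum of $P$ and a block of norm at most $1/4$ on the range of $P^\perp=I-P$. We have $\|D\|_1\le2\eta+\delta$ and $\|D_i\|_1\le2\eta^2+\delta$. Hence

$$\|\Delta\|_\infty\le1/q,\qquad \|\Delta\|_2^2\le C(d\eta^4+d\delta^2+\eta^2). \tag{C3}$$

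The vectors $(\Pi\otimes I)u$, $(I\otimes\Pi)u$ and $Pu$ coincide and have norm $\eta$. It follows that

$$\operatorname{Re}\operatorname{Tr}P\Delta=-\big[2(d-1)\operatorname{Re}\beta-|\beta|^2\big]\big[\eta^2+\delta\operatorname{Re}\langle\chi|Pu\rangle\big]\le-\tfrac12d\eta^2+\tfrac32d\delta^2, \tag{C4}$$

because the first bracket lies in $[d,3d]$ and the second is at least $(\eta^2-\delta^2)/2$.

Let $\sigma_n=\sigma_n(Y/t)$. Choose a partial isometry $U$ of rank $N$ with $\sum_{n\le N}\sigma_n=\operatorname{Re}\operatorname{Tr}U^\dagger(Y^0+\Delta)$, and set $\kappa=\|U-P\|_2$. Then $\operatorname{Re}\operatorname{Tr}U^\dagger P=N-\kappa^2/2$. Since $U=UU^\dagger U$,

$$\|P^\perp UP^\perp\|_1\le\|P^\perp U\|_2\,\|UP^\perp\|_2\le\kappa^2 .$$

Therefore

$$\sum_{n\le N}(\sigma_n-1)\le-\frac{\kappa^2}4+\kappa\|\Delta\|_2+\operatorname{Re}\operatorname{Tr}P\Delta\le\|\Delta\|_2^2+\operatorname{Re}\operatorname{Tr}P\Delta .$$

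Mirsky's inequality gives $|\sigma_n-1|\le1/q$ for $n\le N$, and $\sum_{n\le N}(\sigma_n-1)^2\le\|\Delta\|_2^2$. Taylor's formula, followed by (C3) and (C4), now yields

$$S(Y/t)\le N+q\operatorname{Re}\operatorname{Tr}P\Delta+Cq^2\|\Delta\|_2^2\le N+Cq^2d\delta^2\le N(1+\delta^2).$$

In the middle step, the term $-qd\eta^2/2$ absorbs $Cq^2(d\eta^4+\eta^2)$. Multiplying by $t^q\le(1+\delta^2)^{-1}$ gives $S(Y)\le N$. **QED**

## Appendix D: Eigenvalues of the linearizing operator

For $S\subseteq\{1,\dots,p\}$, let $R_S$ move each tensor factor with position in $S$ to the cyclically next position in $S$. Put $R_S=I$ if $|S|\le1$. The formula in Appendix C of [7] can be written

$$(d-1)^p\,\Omega(\mathcal W_d,p)=(d-1)I+\Sigma,\qquad \Sigma=\sum_S(-1)^{|S|}R_S .$$

Let $k<\min(p,d)$. Place the labels $1,\dots,k$ antisymmetrically in $k$ positions, and the label $d$ in all others. As a representation of the symmetric group, these vectors span a copy of $\Lambda^k(\mathbb C^p)$. We claim that on this subspace

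$$I-\Sigma=\Lambda^k(2I-V),\qquad Ve_i=e_{i-1}, \tag{D1}$$

with indices taken modulo $p$. The eigenvalues of $V$ are the $p$-th roots of unity, so (13) follows.

To prove (D1), let $e_J=\bigwedge_{i\in J}e_i$ with $|J|=k$. Split $J$ into maximal runs of cyclically consecutive positions. For $t\in J$, let $t^\circ$ be the position just before its run. In $\Sigma e_J$ we first sum over the sets $S$ with a given intersection $T=S\cap J$. If $T$ is empty, the terms cancel.

Otherwise take $t\in T$, and let $t'$ be its cyclic predecessor in $T$. The image of $e_{t'}$ depends only on which positions outside $J$ between $t'$ and $t$ belong to $S$. Such positions exist exactly when $t$ is the first element of $T$ in its run, and the last of them is then $t^\circ$.

If there are none, the image is $e_t$. If there are some, the signed sum of the images is $e_t-e_{t^\circ}$, because choices containing an earlier position cancel in pairs on adding or removing $t^\circ$. Restoring the order of the factors gives the sign $(-1)^{|T|-1}$, which combines with $(-1)^{|T|}$ to give $-1$.

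Thus $(I-\Sigma)e_J$ is a sum over all $T\subseteq J$. Each term is obtained from $e_J$ by replacing $e_t$ with $e_t-e_{t^\circ}$ whenever $t$ is the first element of $T$ in its run. This sum factors over the runs. A run labeled $1,\dots,n$ contributes

$$\sum_{t=0}^n(-1)^t\,2^{n-t}\,e_0\wedge\dots\wedge e_{t-1}\wedge e_{t+1}\wedge\dots\wedge e_n=\bigwedge_{i=1}^n(2e_i-e_{i-1}),$$

which proves (D1). **QED**

For $p=4$ and $\mathcal Z=\{i,-1\}$, the eigenvalue (13) is $d-6+3i$. Its modulus $\sqrt{d^2-12d+45}$ is one of the singular values tabulated in [7].
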